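\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\dz}{\partial_\zeta}
\newcommand{\db}{\partial_{\bar\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Stationary discs by a moving frame]
{Stationary discs in almost complex manifolds\\ by a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Spiro and Sukhov on stationary
discs near the boundary of a strongly pseudoconvex almost complex domain.
In a moving frame the Nijenhuis tensor drops out of the equations, and the
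discs are obtained from the contraction principle. An a priori estimate
gives uniqueness among all stationary discs in a collar of the boundary.
\end{abstract}

\maketitle

\section*{Introduction}

Lempert \cite{Le} discovered stationary discs as the extremals of the
Kobayashi metric of a strongly convex domain, and Pang \cite{Pa} studied
them in nonconvex domains. Tumanov's formulation \cite{Tu}, in terms of
lifts attached to the conormal bundle, makes sense on any almost complex
manifold. For small deformations of the standard structure, such discs were
constructed by Coupet, Gaussier and Sukhov \cite{CGS1} in the ball and by
Patrizio and Spiro \cite{PS} in strictly linearly convex domains. A
different notion, tied to extremality, is studied in \cite{GJ}.

For an arbitrary structure, the existence theorem is due to Spiro and Sukhov
\cite{SS}. They put the structure and the boundary in normal form and dilate
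them to a model, which need not be integrable. They then compute the
cotangent lift of the model, solve the linearized Riemann--Hilbert problem
by Fourier series, and apply the implicit function theorem. We know of no
other proof.

We reprove their theorem in the following form. The defining function $\rho$
and the Hermitian norm are fixed in \S1.1, and
$f'=df(\partial/\partial\re\zeta)$.

\begin{theo}\label{main}
Let $D$ be a relatively compact strongly pseudoconvex domain with smooth
boundary $\Gamma$ in an almost complex manifold $(M,J)$ of real dimension
$2n\ge4$. For all sufficiently small $\eps>0$, the neighborhood
$\U=\{|\rho|<\eps^2\}$ of $\Gamma$ has the following property. Let
$q\in\U\cap D$, put $t=\sqrt{-\rho(q)}$, and let $v$ belong to
\[
W_q=\{v\in T_qM:\ |\partial\rho(v)|<t(\eps-t)|v|\}.
\]
Then there is exactly one $\Gamma$-stationary disc
$f:\bar\Delta\to\U\cap\bar D$ with $f(0)=q$ and $f'(0)\in\R_{>0}\,v$.
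If we ask only that $f'(0)\in\R v$, the discs are $f(\zeta)$ and
$f(-\zeta)$.
\end{theo}

The set $W_q$ is an open conical neighborhood of $V_q\setminus\{0\}$, where
$V_q$ is the complex hyperplane $\ker\partial\rho_q$. The statement in
\cite{SS} involves only the line $\R v$, so it too concerns conical
neighborhoods and uniqueness up to $\zeta\mapsto-\zeta$. The hyperplanes
chosen there make an angle $O(t^2)$ with $V_q$, and hence lie in
$W_q\cup\{0\}$ when $q$ is close to $\Gamma$. The implicit function theorem
gives uniqueness only among discs with lifts close to the model lift. Here
the competitors are arbitrary stationary discs in $\U\cap\bar D$.

The main idea is to take as unknowns the components of $f'$ and of the lift
in a frame adapted to $\rho$. Forms of types $(2,0)$ and $(0,2)$ vanish on a
holomorphic disc, so the Nijenhuis tensor never appears. After the
anisotropic rescaling used in \cite{SS}, only the Levi form survives, and
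the limit system is the same for all $J$. No normal form or osculating
structure is needed. For uniqueness, we center a given disc at a zero of the
normal component of its lift. A M\"obius invariant inequality then forces it
to be close to the model. In the integrable case, a localization principle
for extremal discs is due to Huang \cite{Hu}.

Section 1 writes the equations in a frame, and \S2 rescales them. Section 3
solves the linearized equations, and \S4 proves the theorem. Beyond textbook
analysis we quote only the qualitative boundary regularity theorem stated in
\S1.3, and we use it only for uniqueness.

Throughout, $\Delta$ is the unit disc and $\delta(\zeta)=1-|\zeta|^2$.
Repeated indices are summed, with $1\le j,k,l\le n$ and
$1\le\alpha\le n-1$. The constants $C$, and those in $O(\cdot)$, do not
depend on $q$, $v$, $\eps$ or the disc.

\section{Preliminaries}

\subsection{Adapted frames}
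We regard $TM$ as a complex vector bundle by means of $J$. For a
$(1,0)$-form $\omega$, we write $\bar\partial\omega$ for the $(1,1)$-part of
$d\omega$. Let $\rho$ be a defining function near $\Gamma$, negative on $D$.
By hypothesis, its Levi form is positive definite on $H=\ker\partial\rho$
along $\Gamma$. Replacing $\rho$ by $\rho+A\rho^2$ with $A$ large, we may
assume that the Levi form is positive definite on all of $TM$ over a compact
collar $\Omega$ of $\Gamma$, on which $d\rho\neq0$. We take it as our
Hermitian metric. Let $N$ be the vector field orthogonal to $H$ with
$\partial\rho(N)=1$.

An \emph{adapted frame} consists of a local orthonormal frame
$Z_1,\dots,Z_{n-1}$ of $H$ together with $Z_n=N$. The dual $(1,0)$-forms
satisfy
\begin{equation}\label{structure}
\omega^n=\partial\rho,\qquad
\bar\partial\omega^j=c^j_{k\bar l}\,\bar\omega^l\wedge\omega^k,\qquad
c^n_{k\bar l}=\langle Z_k,Z_l\rangle ,
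\end{equation}
with smooth coefficients $c^j_{k\bar l}$. Fix finitely many charts with
adapted frames, so that every point near $\Gamma$ is the center of a ball of
fixed radius in one of them. For each $q$ we use one such chart.

A map $f:\Delta\to\Omega$ is $J$-holomorphic if and only if
$f^*\omega^j=\xi^jd\zeta$ for some functions $\xi^j$, and then
$f'=\xi^jZ_j$. Taking exterior derivatives gives
\begin{equation}\label{xi}
\db\xi^j=c^j_{k\bar l}(f)\,\xi^k\bar\xi^l .
\end{equation}
In particular, $u=\rho\circ f$ satisfies $\dz u=\xi^n$ and $\db\dz u=|f'|^2$.

\subsection{The cotangent bundle}
Sat\^o's structure $\J$ on $T^*M$ (\cite{Sa}; formula (1.2) of \cite{SS}) is
given in a chart, at a covector $\beta$, by
$\J(X,\dot\beta)=(JX,\ \dot\beta\circ J+b(X,\cdot))$, where
\[
2b(X,Y)=\beta\big((\partial_XJ)Y-(\partial_YJ)X
+J(\partial_{JY}J)X-J(\partial_{JX}J)Y\big).
\]
We identify $\beta$ with the $(1,0)$-form
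$\frac12(\beta-i\beta\circ J)=g_j\omega^j$. Thus $d\rho$ corresponds to
$\partial\rho$, and $\beta\mapsto\beta\circ J$ is multiplication by $i$. The
next lemma says that $\J$ is the bundle almost complex structure defined by
$\bar\partial$; compare \cite{BT,Kr}.

\begin{lem}\label{lift}
The forms $\omega^j$ and $\sigma_k=dg_k+g_jc^j_{k\bar l}\bar\omega^l$ are of
type $(1,0)$ for $\J$. Hence a map $\hat f=g_j\omega^j$ lying over a
$J$-holomorphic disc $f$ is $\J$-holomorphic if and only if
\begin{equation}\label{g}
\db g_k=-c^j_{k\bar l}(f)\,g_j\bar\xi^l .
\end{equation}
\end{lem}

\begin{proof}
The claim about $\omega^j$ is clear. Let $\beta$ be a real $1$-form, viewed
as a map into $T^*M$, and put $\beta'=\beta\circ J$. The vector
$\J\beta_*X-\beta_*JX$ is vertical. As a covector, its value on $Y$ is
$(\partial_X\beta)(JY)-(\partial_{JX}\beta)(Y)+b(X,Y)$. Expanding, with
$(\partial_XJ)J=-J(\partial_XJ)$, one sees that twice this value is
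\[
d\beta'(X,Y)+d\beta'(JX,JY)+d\beta(X,JY)-d\beta(JX,Y).
\]
This involves only the $(1,1)$-parts of $d\beta$ and $d\beta'$, so it
vanishes at any point where $\bar\partial(\beta-i\beta')=0$.

Through a given point of $T^*M$, choose a section $g_j\omega^j$ tangent
there to $\bigcap_k\ker\sigma_k$. By \eqref{structure},
$\bar\partial(g_j\omega^j)=0$ at that point. Hence $\bigcap_k\ker\sigma_k$
is $\J$-invariant. It is complementary to the fiber, on which
$\sigma_k=dg_k$ is complex linear, so $\sigma_k$ is of type $(1,0)$.
Finally, \eqref{g} says that $\hat f^*\sigma_k$ is a multiple of $d\zeta$.
\end{proof}

\subsection{Stationary discs}

\begin{definition}[\cite{Tu,CGS1,SS}]
A continuous map $f:\bar\Delta\to M$, $J$-holomorphic in $\Delta$ and with
$f(\partial\Delta)\subset\Gamma$, is \emph{$\Gamma$-stationary} if it has a
continuous lift $\hat f:\bar\Delta\to T^*M$, $\J$-holomorphic in $\Delta$,
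such that
\[
\hat f=\zeta\lambda\,\partial\rho\quad\text{on }\partial\Delta,
\]
where $\lambda$ is a real function without zeros.
\end{definition}

We always take $\lambda>0$, and we write $\mu=\hat f(N)=g_n$. Equation
\eqref{g} is preserved when $\hat f$ is multiplied by a holomorphic
function. For an automorphism $\varphi$ of $\Delta$ we have
$\zeta\varphi'/\varphi>0$ on $\partial\Delta$. So if $f$ is a stationary
disc in $\Omega$, then $f\circ\varphi$ is stationary, with lift
$(\hat f\circ\varphi)/\varphi'$.

We shall use the following theorem (\cite[Proposition 4.7]{CGS2}; see also
\cite[Theorem 1]{BC}). \emph{Let $E$ be a smooth maximal totally real
submanifold of a smooth almost complex manifold. A pseudoholomorphic map on
a half-disc which is continuous up to the diameter and sends it into $E$ is
smooth up to the diameter.}

\begin{lem}\label{smooth}
A stationary disc in $\Omega$ and its lifts are smooth on $\bar\Delta$.
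\end{lem}

\begin{proof}
Apply the theorem to $\zeta^{-1}\hat f$ near $\partial\Delta$, with
$E=\{\rho=0,\ g_\alpha=0,\ g_n\in\R\setminus\{0\}\}$. The total reality of
$E$ is known \cite{We,Sp,GS2}, and can be seen as follows. Let $L$ be a
complex subspace tangent to $E$. Then $\omega^n=0$ on $L$. Also
$\sigma_\alpha=g_n\bar\omega^\alpha$ on $L$, so this form is both linear and
antilinear, hence zero. Thus $L$ is vertical. The fibers of $E$ have real
dimension one, so $L=0$.
\end{proof}

\section{The rescaled equations}

Given a scale $t>0$, write
\begin{equation}\label{scale}
\xi=(tx,\,t^2y),\qquad g=(tp,\,\mu),\qquad S=(x,y,p,\mu),
\end{equation}
where $x$ and $p$ take values in $\C^{n-1}$. By \eqref{structure}, equations
\eqref{xi} and \eqref{g} become
\begin{equation}\label{system}
\db\mu=tQ_1,\qquad \db x=tQ_2,\qquad \db p+\mu\bar x=tQ_3,\qquad
\db y=|x|^2+tQ_4 .
\end{equation}
Here $Q_1$ and $Q_3$ are bilinear in $(p,\mu)$ and $(\bar x,\bar y)$, while
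$Q_2$ and $Q_4$ are bilinear in $(x,y)$ and $(\bar x,\bar y)$. Their
coefficients are polynomials in $t$ and the $c^j_{k\bar l}(f)$, and
$Q_4=t|N|^2|y|^2\ge0$. For $t=0$, each unit vector $e\in\C^{n-1}$ gives the
\emph{model solution}
\[
S_e=(e,\ \bar\zeta,\ \delta\bar e,\ \zeta).
\]

Let $B_s$ be the Banach space of continuous functions on $\Delta$, scalar or
vector valued, with $\|h\|_s=\sup\delta^s|h|<\infty$. We look for $S$ in
\[
\B=B_{1/2}\times B_{1/2}\times B_{-1/2}\times C(\bar\Delta),
\]
normed by the maximum of the four norms. Note that $p=0$ on $\partial\Delta$
for every $S\in\B$.

We recover the disc from $S$ by Cartan's classical method of integration
along radii. For $\|S\|\le2$ and small $t$, define $f=f_S$ by
\begin{equation}\label{ode}
\frac{d}{dr}f(r\zeta)=\zeta\,\xi^j(r\zeta)\,Z_j(f(r\zeta)),\qquad f(0)=q .
\end{equation}
Since $|\xi(r\zeta)|\le Ct(1-r)^{-1/2}$ is integrable in $r$, the map $f_S$
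is continuous on $\bar\Delta$ and stays within $O(t)$ of $q$. By Gronwall's
inequality, it depends on $S$ in a Lipschitz way in the uniform norm.
Therefore, with $f=f_S$, \emph{the maps $S\mapsto Q_1,Q_3\in B_{1/2}$ and
$S\mapsto Q_2,Q_4\in B_1$ are bounded and Lipschitz on $\{\|S\|\le2\}$,
uniformly in $q$ and $t$.}

\begin{lem}\label{integrate}
Suppose that $\|S\|\le2$ and that $S$ satisfies \eqref{system} in the sense
of distributions, with $f=f_S$. Then $S$ and $f$ are smooth in $\Delta$, with
uniform bounds for their derivatives on compact subsets. Moreover $f$ is
$J$-holomorphic, $f'=\xi^jZ_j$, and $\hat f=g_j\omega^j$ is
$\J$-holomorphic.
\end{lem}

\begin{proof}
Since $\db S$ is locally bounded, $S$ is locally H\"older continuous. By
\eqref{ode}, $f$ belongs to every local H\"older class that $S$ does. The
interior estimates for $\db$, applied repeatedly, give the first claim.

Put $\pi^j=f^*\omega^j-\xi^jd\zeta$ and use polar coordinates
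$(r,\vartheta)$. By \eqref{ode}, $\pi^j(\partial_r)=0$. Substitute
$f^*\omega^j=\xi^jd\zeta+\pi^j$ in $f^*d\omega^j$. By \eqref{xi}, each
$d\pi^j$ is then a sum of products of the $\pi^k$ and $\bar\pi^k$ with
smooth $1$-forms. Hence the functions $\pi^j(\partial_\vartheta)$ satisfy a
homogeneous real-linear differential system along each radius. They vanish
at $r=0$, so $\pi^j=0$. Lemma~\ref{lift} gives the claim about $\hat f$.
\end{proof}

\section{The linearized equations at the model solution}

We use two estimates of Forelli--Rudin type \cite{FR}:
\begin{equation}\label{kernels}
\int_\Delta\frac{\delta(\eta)^{-1/2}}{|\zeta-\eta|}\,dA(\eta)\le C,\qquad
\int_\Delta\frac{\delta(\eta)^{-1/2}\,dA(\eta)}{|\zeta-\eta|\,|1-\bar\eta\zeta|}
\le C\delta(\zeta)^{-1/2},
\end{equation}
the first for $\zeta\in\C$ and the second for $\zeta\in\Delta$. For the
first, the integral of $|\zeta-\eta|^{-1}$ over the circle $|\eta|=r$ is at
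most $C\log(2+||\zeta|-r|^{-1})$. This also shows that the contribution of
$r_0<|\eta|<1$ tends to $0$ uniformly as $r_0\to1$. For the second, the
substitution $\eta\mapsto(\zeta-\eta)/(1-\bar\zeta\eta)$ turns the integral
into
\[
\delta(\zeta)^{-1/2}\int_\Delta
\frac{\delta(\eta)^{-1/2}}{|\eta|\,|1-\bar\zeta\eta|}\,dA(\eta),
\]
and the mean of $|1-\bar\zeta\eta|^{-1}$ on $|\eta|=r$ is at most
$C\log\frac2{1-r}$.

The Cauchy and Green operators
\[
T\psi(\zeta)=\frac1\pi\int_\Delta\frac{\psi(\eta)}{\zeta-\eta}\,dA,\qquad
G\phi(\zeta)=\frac1\pi\int_\Delta
\log\Big|\frac{\zeta-\eta}{1-\bar\eta\zeta}\Big|^2\phi(\eta)\,dA
\]
satisfy $\db T\psi=\psi$ and $\db\dz G\phi=\phi$, and
\begin{equation}\label{K}
\dz G\phi(\zeta)=\frac1\pi\int_\Delta
\frac{\delta(\eta)\,\phi(\eta)}{(\zeta-\eta)(1-\bar\eta\zeta)}\,dA .
\end{equation}
The inequality $\log m^{-2}\le(1-m^2)/m$ for $0<m\le1$ bounds the kernel of
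$G$ by $\delta(\zeta)\delta(\eta)/(|\zeta-\eta||1-\bar\eta\zeta|)$. So
\eqref{kernels} shows that $T$ is bounded from $B_{1/2}$ to the bounded
continuous functions on $\C$, and that
\begin{equation}\label{green}
\|G\phi\|_{-1/2}+\|\dz G\phi\|_{1/2}\le C\|\phi\|_1 .
\end{equation}

\begin{lem}\label{linear}
Let $\psi\in B_{1/2}$ and $\phi\in B_1$.
\begin{itemize}
\item[(a)] Given $b\in\C$ and $m\in\R$, there is a unique
$\mu\in C(\bar\Delta)$ such that $\db\mu=\psi$, $\mu(0)=b$, and
$\bar\zeta\mu$ is real on $\partial\Delta$ with mean $m$. It satisfies
$|\mu-(b+m\zeta+\bar b\zeta^2)|\le C\|\psi\|_{1/2}$.
\item[(b)] There is $p\in C(\bar\Delta)$ with $\db p=\psi$ and
$p|_{\partial\Delta}=0$ if and only if $\int_\Delta\psi\zeta^k\,dA=0$ for
all $k\ge0$. It is unique, and $\|p\|_{-1/2}\le C\|\psi\|_{1/2}$.
\item[(c)] Given $x_0$, there is a unique pair
$(x,p)\in B_{1/2}\times B_{-1/2}$ with
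\[
\db x=\phi,\qquad \db p+\zeta\bar x=\psi,\qquad x(0)=x_0 .
\]
It satisfies
$\|x-x_0\|_{1/2}+\|p-\delta\bar x_0\|_{-1/2}\le C(\|\phi\|_1+\|\psi\|_{1/2})$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $T\psi(\zeta)+\zeta^2\,\overline{T\psi(1/\bar\zeta)}$
satisfies the equation and the reality condition. The holomorphic functions
satisfying the reality condition are the polynomials
$b+m\zeta+\bar b\zeta^2$.

(b) The moments vanish exactly when $T\psi=0$ outside $\Delta$, and then
$p=T\psi$ is a solution. Conversely, let $p$ be a solution, extended by zero.
Then $p-T\psi$ is entire and tends to $0$ at infinity, so $p=T\psi$. The
bound follows from \eqref{kernels} and
\[
p(\zeta)=T\psi(\zeta)-T\psi(1/\bar\zeta)=\frac{\delta(\zeta)}\pi
\int_\Delta\frac{\psi(\eta)\,dA}{(\zeta-\eta)(1-\bar\zeta\eta)} .
\]

(c) Subtracting $\dz G\phi$ from $x$, we may assume that $\phi=0$, so that
$x=\sum x_k\zeta^k$. By (b), $p$ exists if and only if
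\begin{equation}\label{moments}
\frac{\pi}{k+2}\,\bar x_{k+1}=\int_\Delta\psi\zeta^k\,dA\qquad(k\ge0),
\end{equation}
that is,
\[
x(\zeta)=x_0+\frac1\pi\int_\Delta
\frac{\zeta(2-\bar\eta\zeta)}{(1-\bar\eta\zeta)^2}\,\overline{\psi(\eta)}\,dA .
\]
Since $|\zeta-\eta|\le|1-\bar\eta\zeta|$, estimate \eqref{kernels} bounds
$x-x_0$. Then (b) bounds $p-\delta\bar x_0$.
\end{proof}

\begin{lem}\label{inverse}
Let $|e|=1$, $\gamma\in\C$, $\psi_1,\psi_2\in B_{1/2}$ and
$\phi_1,\phi_2\in B_1$, with $\phi_2$ real. There is a unique
$\dot S=(\dot x,\dot y,\dot p,\dot\mu)\in\B$ such that
\begin{gather*}
\db\dot\mu=\psi_1,\qquad
\bar\zeta\dot\mu\ \text{is real on $\partial\Delta$ with mean }0,\\
\db\dot x=\phi_1,\qquad
\db\dot p+\zeta\bar{\dot x}+\dot\mu\bar e=\psi_2,\qquad \dot x(0)\in\R e,\\
\dot y=\dz\dot w,\qquad \dot w(0)=0,\qquad \dot y(0)=\gamma,
\end{gather*}
where $\dot w=G(2\re\langle\dot x,e\rangle+\phi_2)$. It depends linearly and
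boundedly on the data, uniformly in $e$.
\end{lem}

\begin{proof}
Prescribe $\dot\mu(0)=b\in\C$ and $\dot x(0)=se$ with $s\in\R$. Then
Lemma~\ref{linear} and \eqref{green} determine in turn $\dot\mu$,
$(\dot x,\dot p)$ and $\dot w$. When $\psi_i=\phi_i=0$, we find from
\eqref{moments} that
\[
\dot\mu=b+\bar b\zeta^2,\qquad \dot x=(s-2\bar b\zeta)e,\qquad
\dot w=-\delta\,(2s-\bar b\zeta-b\bar\zeta).
\]
So in general $(\dot w(0),\dot y(0))$ equals $(-2s,\bar b)$ plus a bounded
linear function of the $\psi_i$ and $\phi_i$. The last two conditions
therefore determine $s$ and $b$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Existence}
Let $q$, $t$, $v$ be as in the theorem. After multiplying $v$ by a positive
number, we have
\[
v=e^\alpha Z_\alpha+t\nu N,\qquad |e|=1,\qquad |\nu|<2(\eps-t).
\]
Consider the problem of finding $S\in\B$ that satisfies \eqref{system} with
$f=f_S$, together with
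\begin{equation}\label{conditions}
\begin{gathered}
\bar\zeta\mu\ \text{is real on $\partial\Delta$ with mean }1,\qquad
x(0)\in\R e,\\
y=\dz w,\qquad w(0)=-1,\qquad y(0)=\nu\langle x(0),e\rangle,
\end{gathered}
\end{equation}
where $w=G(|x|^2+tQ_4)$.

\begin{prop}\label{fixed}
There is $r_*>0$, independent of $q$, $v$ and $\eps$, such that for small
$\eps$ this problem has exactly one solution with $\|S-S_e\|\le r_*$. It
satisfies $\|S-S_e\|\le C\eps$.
\end{prop}

\begin{proof}
Write $S=S_e+\dot S$. Since $G1=-\delta$, the problem is the system of
Lemma~\ref{inverse} with
\begin{gather*}
\psi_1=tQ_1,\qquad \phi_1=tQ_2,\qquad \psi_2=tQ_3-\dot\mu\bar{\dot x},\\
\phi_2=|\dot x|^2+tQ_4,\qquad \gamma=\nu\langle e+\dot x(0),e\rangle .
\end{gather*}
On the ball $\|\dot S\|\le r_*\le1$, these data have norm at most
$C(\|\dot S\|^2+\eps)$ and Lipschitz constant at most $C(r_*+\eps)$. Choose
$r_*$ small and then $\eps$ small, and apply the contraction principle.
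\end{proof}

Let $S$ be this solution and $f=f_S$. By Lemma~\ref{integrate}, $f$ and
$\hat f$ are holomorphic, and $f'(0)=t\langle x(0),e\rangle v\in\R_{>0}\,v$.
The real functions $u=\rho\circ f$ and $t^2w$ have the same derivative
$t^2y$ and the same value at $0$, so they coincide. Thus $u\le0$, and $u=0$
on $\partial\Delta$. On $\partial\Delta$ we also have $p=0$, and
$\bar\zeta\mu$ is real and close to $1$. Hence $f$ is stationary.

To see that $f$ stays in $\U$, note that $w=-\delta+O(\eps)$ uniformly, by
\eqref{green}. So $w>-1$ for $|\zeta|\ge\frac12$. By the interior bounds of
Lemma~\ref{integrate} and interpolation, $w$ is $C^2$-close to $-\delta$ on
$|\zeta|\le\frac12$, and is therefore convex there. As $w(0)=-1$ and
$|\nabla w(0)|=2|y(0)|\le4|\nu|$, we get $w\ge-1-2|\nu|$ everywhere. Hence
$\sqrt{|u|}\le t(1+|\nu|)<\eps$.

\subsection{Uniqueness}
In the next two lemmas, $f$ is any nonconstant stationary disc in
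$\U\cap\bar D$, and $u=\rho\circ f$. By Lemma~\ref{smooth}, $f$ and $\hat f$
are smooth on $\bar\Delta$, and $u=G(|f'|^2)$. The constant $\kappa$ below
and the exponent $1/2$ in our weights go back to Lempert \cite{Le}. The
bound for $f'(0)$ is the estimate of the Kobayashi metric from
\cite{GS1,IR}.

\begin{lem}\label{invariant}
The functions $|f'|^2$ and $|\hat f|^2$ are comparable, with uniform
constants, to subharmonic functions. The function $\kappa=\hat f(f')$ is a
positive constant, and
\[
|f'(0)|^2\le C|u(0)|,\qquad \delta\,|\hat f|\,|f'|^2\le C\kappa .
\]
\end{lem}

\begin{proof}
Let $\nabla$ be the Hermitian connection on $TM|_\Omega$ whose $(0,1)$-part
is dual to $\bar\partial$ on $(1,0)$-forms. Equations \eqref{xi} and
\eqref{g} say that $\nabla_{\bar\zeta}s=0$ for $s=f'$ and $s=\hat f$. The
curvature of $f^*\nabla$ is $O(|f'|^2)$. So, where $s\ne0$,
\[
\db\dz\log|s|^2\ge-C|f'|^2=-C\,\db\dz u .
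\]
Hence $e^{Cu}|s|^2$ is subharmonic, and the first claim follows because $u$
is bounded. Put $I=\frac1\pi\int_\Delta\delta|f'|^2dA$. The sub-mean value
inequality and the formula for $G$ give
\[
|f'(0)|^2\le CI,\qquad I\le|u(0)|,\qquad |\hat f(0)|\le C\max\lambda .
\]

The function $\kappa$ is holomorphic. On $\partial\Delta$, by \eqref{K},
\[
\kappa=\lambda\,\zeta\,\dz u=\frac{\lambda(\zeta)}\pi\int_\Delta
\frac{\delta(\eta)}{|\zeta-\eta|^2}\,|f'(\eta)|^2\,dA\ \ge\ \frac{\lambda(\zeta)I}4 .
\]
Being real on $\partial\Delta$, it is constant, and
$|\hat f(0)||f'(0)|^2\le CI\max\lambda\le C\kappa$. Apply this inequality to
$f\circ\varphi$ and $(\hat f\circ\varphi)/\varphi'$, which have the same
$\kappa$, for every automorphism $\varphi$. Since
$|\varphi'(0)|=\delta(\varphi(0))$, we obtain the last estimate.
\end{proof}

\begin{lem}\label{centered}
Suppose that $\mu(0)=0$. Normalize $\hat f$ so that $\lambda$ has mean $1$,
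and put $\tau=\sqrt\kappa$. Then $\tau\le C\eps$ and $f(\bar\Delta)$ has
diameter $O(\tau)$. If $S$ is defined by \eqref{scale} at the scale $\tau$,
then
\[
\|S-S_{e_0}\|\le C\tau,\qquad \sup|y-\bar\zeta|\le C\tau
\]
for some unit vector $e_0$.
\end{lem}

\begin{proof}
At first normalize instead by $\max\lambda=1$, still writing
$\tau=\sqrt\kappa$. By Lemma~\ref{invariant}, $|\hat f|\le C$, and so
\begin{equation}\label{product}
|\hat f|\,|f'|\le C\tau\delta^{-1/2}.
\end{equation}
For a fixed smooth vector field $Z$ on $\Omega$ we have
$\db(\hat f(Z))=\hat f(\nabla_{\bar\zeta}Z)$, which is therefore $O(\tau)$
in $B_{1/2}$. Apply Lemma~\ref{linear}(b) to finitely many fields $Z$
spanning $H$, and Lemma~\ref{linear}(a) to $Z=N$. We get
\[
\big|\hat f|_H\big|\le C\tau\delta^{1/2},\qquad \mu=m\zeta+O(\tau),
\]
where $m$ is the mean of $\lambda$. Since $\mu(0)=0$, evaluating $\kappa$ at
$0$ gives $\tau^2\le C\tau|f'(0)|$. Thus $\tau\le C|u(0)|^{1/2}\le C\eps$.
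It follows that $m=1+O(\tau)$, and these estimates persist when we divide
$\hat f$ by $m$.

Now $\mu=\zeta+O(\tau)$, so $|\hat f|\ge1/C$ for $|\zeta|\ge\frac12$. By
\eqref{product}, $|f'|\le C\tau\delta^{-1/2}$ there, and the maximum
principle extends this bound to $\Delta$. So the disc has diameter $O(\tau)$
and lies in one of our charts. Also $\|\dz u\|_{1/2}\le C\tau^2$, by
\eqref{green}. Altogether $\|S\|\le C$.

By \eqref{system} at the scale $\tau$, we now have $\db x=O(\tau)$ in $B_1$
and $\db p+\zeta\bar x=O(\tau)$ in $B_{1/2}$. With $x_0=x(0)$,
Lemma~\ref{linear}(c) and \eqref{green} give
\[
\|x-x_0\|_{1/2}+\|p-\delta\bar x_0\|_{-1/2}
+\big\|y-|x_0|^2\bar\zeta\big\|_{1/2}\le C\tau .
\]
The identity $\kappa=\tau^2$ reads $\mu y+p_\alpha x^\alpha=1$, so
$\mu y=1-\delta|x_0|^2+O(\tau)$ uniformly. At $\zeta=0$ this gives
$|x_0|=1+O(\tau)$, and we take $e_0=x_0/|x_0|$. For $|\zeta|\ge\frac12$ it
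gives $y=\bar\zeta+O(\tau)$. For $|\zeta|\le\frac12$ the same bound follows
from the preceding display.
\end{proof}

Now let $f:\bar\Delta\to\U\cap\bar D$ be any stationary disc with $f(0)=q$
and $f'(0)\in\R v$. Since $\kappa>0$, we have $f'(0)\ne0$. Replacing
$f(\zeta)$ by $f(-\zeta)$ if necessary, we assume that $f'(0)\in\R_{>0}\,v$.

On $\partial\Delta$, the function $\mu=\zeta\lambda$ has winding number one,
so it vanishes at some point $-a\in\Delta$. Write $f=h\circ\varphi$, where
$\varphi(\zeta)=(\zeta+a)/(1+\bar a\zeta)$. Then Lemma~\ref{centered} applies
to $h$. Let $\tau$ and $S=(x,y,p,\mu)$ now refer to $h$, in the frame chosen
for $q=h(a)$. Integrating $y=\bar\zeta+O(\tau)$ inwards from the boundary
gives $\rho\circ h=-\tau^2\delta\,(1+O(\tau))$. In particular
\[
t^2=\tau^2\delta(a)(1+O(\tau)).
\]
Since $h'(a)\in W_q$ and $|h'|\le C\tau\delta^{-1/2}$, we obtain
\[
\tau^2|y(a)|=|\partial\rho(h'(a))|\le\eps t\,|h'(a)|\le C\eps\tau^2 .
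\]
Hence $|a|\le C\eps$ and $t/\tau=1+O(\eps)$.

At the scale $t$, the disc $f$ and its lift $(\hat h\circ\varphi)/\varphi'$
have components
\[
\Big(\frac\tau t\,\varphi'\,x\circ\varphi,\quad
\frac{\tau^2}{t^2}\,\varphi'\,y\circ\varphi,\quad
\frac\tau t\,\frac{p\circ\varphi}{\varphi'},\quad
\frac{\mu\circ\varphi}{\varphi'}\Big).
\]
Here $\varphi=\zeta+O(\eps)$, $\varphi'=1+O(\eps)$ and
$\delta\circ\varphi=|\varphi'|\delta$. So this quadruple is within $C\eps$
of $S_{e_0}$ in $\B$. That remains true after we multiply the lift by a
constant $1+O(\eps)$ to make the mean of $\lambda$ equal to $1$. Call the
resulting quadruple $S^f$. Its first component at $0$ is a positive multiple
of $e$, so $|e-e_0|\le C\eps$. Thus
\[
\|S^f-S_e\|\le C\eps\le r_*
\]
for small $\eps$. Finally, $f$ satisfies \eqref{ode}, so $f=f_{S^f}$, and
$S^f$ satisfies \eqref{system} and \eqref{conditions} with
$w=\rho\circ f/t^2$. By Proposition~\ref{fixed}, $f$ is the disc constructed
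in \S4.1. This proves Theorem~\ref{main}. \qed

\end{document}
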